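\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sha}{\mathrm{III}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Forcing Sha[$p$] in Every Quadratic Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a number field $K$, an odd prime $p$ and an integer $r$, we construct a simple Abelian variety $A$ over $K$ such that the Shafarevich-Tate group of \emph{every} quadratic twist of $A$ contains $(\ZZ/p\ZZ)^r$. Whenever one of these groups is finite, its order is $p$ times a square. It follows that every square-free integer occurs as the non-square part of the order of $\Sha$ throughout a whole family of quadratic twists, as far as these groups are finite.

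The proof uses no information about Mordell-Weil ranks. We work with a class of Abelian varieties for which the parity of the $p$-adic valuation of $\#\Sha$ is a sum of local terms. This gives an analogue at odd primes of the criterion of Poonen and Stoll.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an Abelian variety over a number field $K$. For $d\in K^*$ we write $A^d$ for its quadratic twist by $d$. The Shafarevich-Tate group $\Sha(A^d/K)$ varies erratically with $d$, and for a given prime $p$ one may ask whether its $p$-part can always be removed by twisting. For an elliptic curve over $\QQ$, Ono and Skinner \cite{OS} show that it can, for all but finitely many $p$.

In the opposite direction, $\Sha(A^d/K)[p]$ is known to be non-trivial for a positive proportion of $d$ in various families \cite{BKLS,SW}, and it can be arbitrarily large for geometrically simple Abelian varieties over $\QQ$ \cite{FS}. These results produce a large Selmer group and then show that rational points do not account for it. The second step is not available for all members of a twist family at once, since no uniform bound on their ranks is known. We prove that nevertheless there are families without a single exception.

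\begin{theorem}\label{thm:odd}
Let $K$ be a number field, let $p$ be an odd prime and let $r\geq1$. There is a $K$-simple Abelian variety $A$ over $K$ such that the following hold for every $d\in K^*$.
\begin{itemize}
\item[(a)] The group $\Sha(A^d/K)$ contains $(\ZZ/p\ZZ)^r$.
\item[(b)] If $q$ is a prime and $\Sha(A^d/K)[q^\infty]$ is finite, then its order is a square if and only if $q\neq p$.
\end{itemize}
\end{theorem}

Part (a) is unconditional. To our knowledge, no family with $\Sha(A^d/K)[p]\neq0$ for all $d$ was previously known for any odd $p$.

The prime $2$ is easier. Poonen and Stoll \cite{PS} decide from local data whether the Shafarevich-Tate group of a Jacobian has square order, and Morgan \cite{Mor} studies how this varies under quadratic twist. We use the criterion of \cite{PS} to complete the picture.

\begin{theorem}\label{thm:two}
Let $K$ be a number field. There is an Abelian variety $A$ over $K$ such that for every $d\in K^*$ we have $\Sha(A^d/K)[2]\neq0$, and \textup{(b)} above holds with $p=2$.
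\end{theorem}

Stein \cite{Ste} found Abelian varieties over $\QQ$ whose Shafarevich-Tate group has order $p$ times a square, for many odd $p$, and conjectured that every prime occurs. Konstantinou \cite{Kon} proved that every square-free integer occurs for some Abelian variety. We obtain a version for whole twist families, over any number field.

\begin{corollary}
Let $K$ be a number field and let $n$ be a square-free positive integer. There is a non-zero Abelian variety $A$ over $K$ such that, for every $d\in K^*$, the group $\Sha(A^d/K)$ has an element of order $n$, and is either infinite or of order $n$ times a square.
\end{corollary}

\begin{proof}
For $n=1$, take an elliptic curve. Otherwise take the product, over the primes $p$ dividing $n$, of the varieties given by Theorems~\ref{thm:odd} and~\ref{thm:two}. Twisting and the formation of $\Sha$ both commute with products.
\end{proof}

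To illustrate the proof of Theorem~\ref{thm:odd}, consider first the varieties used by Stein. Take an elliptic curve $E$ over a number field $F$ and a character $\chi$ of order $p$. Twisting $E\otimes\ZZ[\zeta_p]$ by $\chi$ gives an Abelian variety $B$ with an action of $\ZZ[\zeta_p]$. If $E$ has a rational $p$-isogeny and $\Sha(B/F)$ is finite, one finds
$$\mathrm{ord}_p\,\#\Sha(B/F)\equiv\rho+\varepsilon\pmod 2,$$
where $\varepsilon$ is a sum of local terms and $\rho$ is the rank of $B(F)$ over $\ZZ[\zeta_p]$. On its own this says nothing about $\Sha$, because $\rho$ is unknown.

Now replace $E$ by an Abelian surface with real multiplication, such that $p$ splits as $\fp_1\fp_2$ in the endomorphism ring. We get one congruence for each $\fp_i$. The rank $\rho$ is the same in both, but the sums $\varepsilon_1$ and $\varepsilon_2$ can be adjusted independently by moving the ramification of $\chi$. If they have different parities, then $\Sha(B/F)[p]\neq0$, whatever the rank may be. Finally we choose $F$ so that twisting by elements of $K$ changes neither $\varepsilon_i$, and we restrict scalars to $K$.

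Several ingredients are borrowed. The isogeny formula of Section~\ref{sec:isog} is due to Cassels and Tate, and reading it modulo squares is a standard technique in work on the parity conjecture; see for instance \cite{DD1}. The local term in Lemma~\ref{lem:local} is a form of the arithmetic local constant of Mazur and Rubin \cite{MR}. Freezing a parity in a twist family by means of local conditions is an idea of \cite{DD2}, where it is applied to root numbers. What is new here is the elimination of the rank by comparing several primes above $p$.

\section{Isogenies and the order of Sha}\label{sec:isog}

In this section we recall the duality theorems that we need and deduce a congruence for the length of a Shafarevich-Tate group.

\subsection{Duality}
Let $B$ be an Abelian variety over a number field $F$, with dual $B^\vee$. We use the following facts.

\begin{itemize}
\item[(D1)] The Cassels-Tate pairing $\Sha(B/F)\times\Sha(B^\vee/F)\to\QQ/\ZZ$ has the maximal divisible subgroups as its kernels, and a homomorphism is adjoint to its dual \cite[I.6]{Mil}.
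\item[(D2)] The pairing on $\Sha(B/F)$ obtained by composing with a polarisation is antisymmetric \cite{Fla}.
\item[(D3)] For an isogeny $\phi:B\to B'$, the local conditions defining the Selmer groups $S^{(\phi)}(B/F)$ and $S^{(\phi^\vee)}(B'^\vee/F)$ are exact annihilators under local Tate duality \cite[I.3, I.7]{Mil}.
\item[(D4)] Let $C$ be a finite Galois module with Cartier dual $C^*$. Let $S$ be the Selmer group given by subgroups $L_v\subset H^1(F_v,C)$, almost all equal to the unramified subgroup, and let $S^*$ be the dual Selmer group. Then \cite[Theorem~8.7.9]{NSW}
$$\frac{\#S}{\#S^*}=\frac{\#C(F)}{\#C^*(F)}\prod_v\frac{\#L_v}{\#C(F_v)}.$$
\end{itemize}

\subsection{A congruence for the length}
Let $\cO$ be the ring of integers of a number field and let $\fp$ be a prime of $\cO$ with residue field $\FF_p$, where $p$ is odd. For a torsion $\cO$-module $X$, we write $\len X$ for the length of its $\fp$-primary part. For a homomorphism $f$ of $\cO$-modules with finite kernel and cokernel, we put
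$$z(f)=\len\coker f-\len\ker f.$$
This is additive under composition.

If $\cO$ acts on an Abelian variety over $F$, we let it act on the dual variety through the dual endomorphisms. A polarisation is then $\cO$-linear precisely if its Rosati involution fixes $\cO$. For an isogeny $\phi$, we write $\phi_F$ and $\phi_v$ for the maps it induces on points over $F$ and over $F_v$.

\begin{prop}\label{prop:parity}
Let $\phi:B\to B'$ be an $\cO$-linear isogeny over $F$, let $\lambda'$ be an $\cO$-linear principal polarisation of $B'$, and put $\lambda=\phi^\vee\lambda'\phi$. If $\Sha(B/F)[\fp^\infty]$ is finite, then
$$\len\Sha(B/F)\equiv z(\lambda_F)+\sum_v z(\phi_v)\pmod2.$$
\end{prop}

\begin{proof}
The $\fp$-primary parts of $\ker\phi$ and $\ker\phi^\vee$ are Cartier dual. We apply (D3) and (D4) to them, and use the exact sequence
$$0\to B'(F)/\phi B(F)\to S^{(\phi)}(B/F)\to\Sha(B/F)[\phi]\to0$$
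together with its analogue for $\phi^\vee$. This gives
$$z(\phi_F)-z(\phi^\vee_F)+\len\Sha(B/F)[\phi]-\len\Sha(B'^\vee/F)[\phi^\vee]=\sum_v z(\phi_v).$$

Finiteness of the $\fp$-primary part of $\Sha$ is preserved by $\cO$-linear isogenies. By (D1), the $\fp$-primary part of $\Sha(B'^\vee/F)[\phi^\vee]$ is therefore dual to that of the cokernel of $\Sha(B/F)\to\Sha(B'/F)$. Hence
$$z(\phi_F)-z(\phi^\vee_F)+\len\Sha(B/F)-\len\Sha(B'/F)=\sum_v z(\phi_v).$$

The elements of $\cO$ are self-adjoint for the pairing that $\lambda'$ defines on $\Sha(B'/F)$, so this pairing is perfect on the $\fp$-primary part. It is alternating there, by (D2) and because $p$ is odd. Thus $\len\Sha(B'/F)$ is even. Finally, $z(\lambda_F)=z(\phi_F)+z(\phi_F^\vee)$.
\end{proof}

\section{Cyclic twists of varieties with real multiplication}\label{sec:twist}

In this section we construct the varieties to which we apply Proposition~\ref{prop:parity}, and we compute the terms on its right-hand side.

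Let $p$ be an odd prime. Let $F_0$ be a totally real field of degree $g$, with ring of integers $\cO$, in which $p$ splits completely as $\fp_1\cdots\fp_g$. We write $\len_i$ and $z_i$ for the functions $\len$ and $z$ attached to $\fp_i$.

Let $A_0$ be a $g$-dimensional Abelian variety over a number field $F$, with an action of $\cO$ and an $\cO$-linear principal polarisation. Its $\fp_i$-adic Tate module $T_i$ is free of rank $2$ over $\ZZ_p$. We assume that each $T_i$ has a basis $e_i,e_i'$ for which the absolute Galois group $G_F$ acts by
\begin{equation}\label{eq:unip}
\sigma e_i\equiv e_i,\qquad \sigma e_i'\equiv e_i'+\psi_i(\sigma)e_i\pmod{pT_i},
\end{equation}
where $\psi_i:G_F\to\FF_p$ is a homomorphism.

\subsection{The construction}
Let $\zeta$ be a primitive $p$-th root of unity, and put $R=\ZZ[\zeta]$, $R_p=\ZZ_p[\zeta]$ and $\pi=1-\zeta$. The algebra $M=F_0\otimes\QQ(\zeta)$ is a field, since $p$ is unramified in $F_0$ and totally ramified in $\QQ(\zeta)$.

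Take characters $\chi:G_F\to\langle\zeta\rangle$ and $\eta:G_F\to\{\pm1\}$, and put $\theta=\chi\eta$. Let $B=B_\theta$ be the twist by $\theta$ of $A_0\otimes_\ZZ R\simeq A_0^{p-1}$; see \cite{MRS} for such twists. The ring $\cO\otimes R$ acts on $B$ over $F$. The $\fp_i$-adic Tate module of $B$ is
$$U_i=T_i\otimes R=R_pe_i\oplus R_pe_i',$$
on which $\sigma\in G_F$ acts as $\sigma\otimes\theta(\sigma)$.

The form $(x,y)\mapsto\Tr(\pi\bar\pi x\bar y)/p$ on $R$ is positive definite and invariant under $\pm\zeta$. The different of $R$ is $\pi^{p-2}R$, so the dual lattice of $R$ is $\pi^{-1}R$. Together with the polarisation of $A_0$, this form defines an $\cO$-linear polarisation $\lambda$ of $B$. It identifies $B^\vee$ with the twist of $A_0\otimes\pi^{-1}R$, in such a way that $\lambda$ is induced by the inclusion $R\subset\pi^{-1}R$. Multiplication by $\pi^{-1}$ is an isomorphism $R\to\pi^{-1}R$ that commutes with $\theta$. It gives an $\cO$-linear isomorphism $\iota:B\to B^\vee$ over $F$, and
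\begin{equation}\label{eq:lambda}
\lambda=\iota\circ\pi.
\end{equation}
In particular, $\ker\lambda=\bigoplus_i\pi^{-1}U_i/U_i$ has order $p^{2g}$.

Let $C\subset\ker\lambda$ be the subgroup of order $p^g$ generated by the $\pi^{-1}e_i$. It is stable under $\cO\otimes R$, and by \eqref{eq:unip} it is stable under $G_F$. The commutator pairing on $\ker\lambda$ is alternating, and $\cO$ is self-adjoint for it. So the $g$ summands of $\ker\lambda$ are orthogonal and $C$ is maximal isotropic.

Let $\phi=\phi^\theta:B\to B'=B/C$ be the quotient map. By \cite[\S23]{Mum}, there is a unique principal polarisation $\lambda'$ of $B'$ with $\lambda=\phi^\vee\lambda'\phi$. By uniqueness, it is $\cO$-linear and defined over $F$. The $\fp_i$-adic Tate module of $B'$ is
$$U_i'=R_p\,\pi^{-1}e_i\oplus R_pe_i'.$$

\subsection{The global term}

\begin{prop}\label{prop:rank}
Let $\rho=\dim_M B(F)\otimes\QQ$. If $\Sha(B/F)[\fp_i^\infty]$ is finite, then
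$$\len_i\Sha(B/F)\equiv\rho+\sum_v z_i(\phi_v)\pmod 2.$$
\end{prop}

\begin{proof}
By \eqref{eq:lambda} we have $z_i(\lambda_F)=z_i(\pi_F)$. The $\fp_i$-adic completion of $B(F)$ is a finitely generated module of rank $\rho$ over $R_p$. This is a discrete valuation ring with uniformiser $\pi$ and residue field $\FF_p$. Hence $z_i(\pi_F)=\rho$, and Proposition~\ref{prop:parity} applies.
\end{proof}

Note that $\rho$ does not depend on $i$. If $g$ is even, then summing over $i$ removes it, and the parity of $\mathrm{ord}_p\#\Sha(B/F)$ is a sum of local terms. The other primes contribute only squares.

\begin{lemma}\label{lem:other}
If $q\neq p$ is a prime and $\Sha(B/F)[q^\infty]$ is finite, then its order is a square.
\end{lemma}

\begin{proof}
The degree of $\lambda$ is prime to $q$, so the pairing $\langle\ ,\ \rangle$ that it defines on $\Sha(B/F)[q^\infty]$ is perfect. By (D2), the map $x\mapsto\langle x,x\rangle$ is additive. Since $\zeta$ preserves $\lambda$, this map takes the same value at $x$ and at $\zeta x$, so it vanishes on the image of $\pi$. But $\pi$ divides $p$, so it is invertible on a $q$-primary group. Hence the pairing is alternating.
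\end{proof}

\subsection{The local terms}

\begin{lemma}\label{lem:local}
Let $v\nmid p$ be a finite place of $F$ at which $A_0$ has good reduction. Then $z_i(\phi_v)=1$ if $\chi$ is ramified at $v$, $\eta$ is trivial on $G_{F_v}$, and $\psi_i(\Fr_v)\neq0$. In all other cases, $z_i(\phi_v)=0$.
\end{lemma}

\begin{proof}
The groups $B(F_v)$ and $B'(F_v)$ are profinite, with finite pro-$p$ parts. Writing $V=U_i\otimes\QQ_p$, we therefore have
$$z_i(\phi_v)=\len(V/U_i')^{G_{F_v}}-\len(V/U_i)^{G_{F_v}}.$$
Inertia acts trivially on $T_i$, so it acts on $V$ through $\theta$.

If $\theta$ is unramified, then both lengths equal $\mathrm{ord}_p\det(\Fr_v-1\mid V)$.

If $\eta$ is ramified, then some element of inertia acts as a scalar $-\zeta^j$. Since $1+\zeta^j$ is a unit of $R_p$, both lengths are $0$.

Suppose finally that $\chi$ is ramified and $\eta$ is not. For $U=U_i$ or $U_i'$, the inertia invariants of $V/U$ are $\pi^{-1}U/U\simeq U/\pi U$, on which $\zeta$ acts trivially. Write
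$$\Fr_v e_i=\alpha e_i+\gamma e_i',\qquad \Fr_v e_i'=\beta e_i+\delta e_i'$$
for the action on $T_i$. Modulo $p$ we have $\alpha\equiv\delta\equiv1$, $\gamma\equiv0$ and $\beta\equiv\psi_i(\Fr_v)$. In the given bases, the actions of Frobenius on $U_i/\pi U_i$ and on $U_i'/\pi U_i'$ are $\eta(\Fr_v)$ times the reductions of
$$\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\alpha&\pi\beta\\ \pi^{-1}\gamma&\delta\end{pmatrix}$$
respectively. As $p\geq3$, we know that $\pi^2$ divides $p$, so the second matrix reduces to the identity.

If $\eta(\Fr_v)=-1$, then neither space has invariants. If $\eta(\Fr_v)=1$, then the invariants in $U_i'/\pi U_i'$ have dimension $2$. Those in $U_i/\pi U_i$ have dimension $2$ if $\psi_i(\Fr_v)=0$, and dimension $1$ otherwise.
\end{proof}

\section{Weil restrictions}\label{sec:weil}

In this section we choose $A_0$, $F$ and $\chi$, and prove Theorem~\ref{thm:odd}. We need two standard existence statements.

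\begin{lemma}\label{lem:A0}
Let $F_0$ be as in Section~\ref{sec:twist} and let $K$ be a number field. There are a finite extension $F_1/K$ and a $g$-dimensional Abelian variety $A_0$ over $F_1$, with an action of $\cO$ and an $\cO$-linear principal polarisation, such that the image of $G_{F_1}$ in $\prod_i\GL(T_i)$ contains $\prod_i\SL(T_i)$. Moreover, $\End_{\overline K}(A_0)\otimes\QQ=F_0$.
\end{lemma}

\begin{proof}
Consider the fine moduli space of such varieties with a full level structure of some level $m\geq3$ prime to $p$; see \cite[Chapters~IX and~X]{vdG}. Let $Y$ be a geometrically connected component, defined over a finite extension of $K$. The fundamental group of $Y(\mathbb{C})$ is a congruence subgroup of $\SL_2(F_0)$ of level prime to $p$. By strong approximation, the $p$-adic monodromy group $\Pi$ of the universal family over $Y$ contains $\SL_2(\ZZ_p)^g$.

The group $\Pi$ is a compact $p$-adic Lie group, so its Frattini subgroup is open \cite[\S10.6]{Ser}. Consider the connected finite cover of $Y$ that corresponds to this subgroup. Apply Hilbert's irreducibility theorem to its composition with a generically finite map from $Y$ to projective space. We obtain a closed point of $Y$ whose decomposition group surjects onto the Frattini quotient of $\Pi$, and hence onto $\Pi$. Let $F_1$ be its residue field and let $A_0$ be the fibre there.

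The geometric endomorphisms of $A_0$ commute with an open subgroup of $\SL_2(\ZZ_p)^g$. So they span an algebra of dimension at most $g$, which gives the last statement.
\end{proof}

\begin{lemma}\label{lem:dir}
Let $\Sigma$ be a finite set of finite places of a number field $F$, let $a_v\in F_v^*$ for $v\in\Sigma$, and let $n\geq1$. There are $a\in F^*$ and a finite place $\fr\notin\Sigma$ such that $a\in a_vF_v^{*n}$ for all $v\in\Sigma$, the valuation of $a$ at $\fr$ is $1$, and $a$ is a unit at all other finite places.
\end{lemma}

\begin{proof}
Choose $a_0\in F^*$ that satisfies the conditions at $\Sigma$, and let $\mathfrak a$ be the part of the ideal $(a_0)$ prime to $\Sigma$. Every ray class contains a prime. So there is a prime $\fr=(c)\mathfrak a$ outside $\Sigma$, with $c$ so close to $1$ at each $v\in\Sigma$ that it is an $n$-th power there. Take $a=ca_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
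Increasing $r$ if necessary, we assume that $r$ is odd. Let $F_0$ be a totally real field of degree $g=2r$ in which $p$ splits completely, and take $A_0$ over $F_1$ as in Lemma~\ref{lem:A0}.

\smallskip
\noindent\emph{Step 1: the field $F$.}
Choose a basis of each $T_i$, and let $F_2/F_1$ be the field fixed by all $\sigma$ that act on $A_0[p]$ as in \eqref{eq:unip}. Then $\psi=(\psi_1,\ldots,\psi_g):G_{F_2}\to\FF_p^g$ is surjective. By the Weil pairing, $F_2$ contains the $p$-th roots of unity, so it is totally complex.

For each $i$, use Chebotarev's theorem to choose three places of $F_2$, prime to $p$ and of good reduction for $A_0$, at which $\psi$ sends Frobenius to the $i$-th standard basis vector. Let $S_K$ be a finite set of places of $K$ that contains the infinite places, the places above $p$, the places below those of bad reduction of $A_0$, and the places below the $3g$ chosen ones.

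Choose $d_1,\ldots,d_s\in K^*$ that generate the finite group $\prod_{v\in S_K}K_v^*/K_v^{*2}$. Put $F=F_2(\sqrt{d_1},\ldots,\sqrt{d_s})$, and let $S$ be the set of places of $F$ above $S_K$. Then
\begin{equation}\label{eq:squares}
\text{every $d\in K^*$ is a square in $F_v$, for every $v\in S$.}
\end{equation}
Let $w_{i1},w_{i2},w_{i3}\in S$ lie above the three places chosen for $i$. Since $F/F_2$ is Galois of $2$-power degree, $\psi_{i'}(\Fr_{w_{ij}})$ is non-zero precisely when $i'=i$.

\smallskip
\noindent\emph{Step 2: the character $\chi$.}
Let $\phi^1$ be the isogeny of Section~\ref{sec:twist} for the trivial character $\theta=1$, and put
$$\varepsilon_i=\sum_{v\in S}z_i(\phi^1_v).$$
Choose $k_i\in\{2,3\}$ such that $\varepsilon_i+k_i$ is even for $i\leq r$ and odd for $i>r$. Let $W=\{w_{ij}:1\leq i\leq g,\ 1\leq j\leq k_i\}$.

In $\FF_p$, the element $0$ is a sum of two non-zero elements and also of three, namely $1-1$ and $1+1-2$. So there are integers $m_w$ prime to $p$, for $w\in W$, with
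\begin{equation}\label{eq:sum}
\sum_{w\in W}m_w\,\psi(\Fr_w)=0.
\end{equation}

Let $N$ be the normal closure of $F(A_0[p])$ over $K$. Choose a prime $u_K\notin S_K$ of $K$ that splits completely in $N$, and a place $u$ of $F$ above it. Lemma~\ref{lem:dir} gives $a\in F^*$ and a place $\fr$, neither in $S$ nor above $u_K$, with the following properties.
\begin{itemize}
\item The valuation of $a$ is $m_w$ modulo $p$ at each $w\in W$, and $1$ modulo $p$ at $u$ and $\fr$.
\item At the places of $S\setminus W$, and at the places above $u_K$ other than $u$, the element $a$ is a $p$-th power.
\item At all remaining places, $a$ is a unit.
\end{itemize}
Let $\chi:G_F\to\langle\zeta\rangle$ be a character that cuts out $F(\sqrt[p]{a})$. It is ramified exactly at $W\cup\{u,\fr\}$, and it is locally trivial at $S\setminus W$.

The character $\psi$ is unramified outside $S\setminus W$. Artin reciprocity, applied to $\psi$ and $a$, therefore gives
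$$\sum_{w\in W}m_w\,\psi(\Fr_w)+\psi(\Fr_u)+\psi(\Fr_\fr)=0.$$
We have $\psi(\Fr_u)=0$ by the choice of $u_K$. By \eqref{eq:sum}, we also have $\psi(\Fr_\fr)=0$.

\smallskip
\noindent\emph{Step 3: the twists.}
Define $A=\Res_{F/K}B_\chi$. Let $d\in K^*$, let $\eta$ be the character of $F(\sqrt d)/F$, and put $\theta=\chi\eta$. Then $A^d=\Res_{F/K}B_\theta$, and Shapiro's lemma gives
$$\Sha(A^d/K)\simeq\Sha(B_\theta/F).$$

We compute the local terms for $\phi=\phi^\theta$.
\begin{itemize}
\item At $v\in S\setminus W$, the character $\theta$ is locally trivial, by \eqref{eq:squares}. Hence $z_i(\phi_v)=z_i(\phi^1_v)$.
\item At $v=w_{i'j}\in W$, the character $\chi$ is ramified and $\eta$ is locally trivial. By Lemma~\ref{lem:local}, the term $z_i(\phi_v)$ is $1$ if $i'=i$ and $0$ otherwise, whereas $z_i(\phi^1_v)=0$.
\item At $v\notin S$, either $\chi$ is unramified, or $v\in\{u,\fr\}$ and $\psi(\Fr_v)=0$. By Lemma~\ref{lem:local}, we have $z_i(\phi_v)=0$.
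\end{itemize}
Thus $\sum_vz_i(\phi_v)=\varepsilon_i+k_i$, independently of $d$.

Put $\rho_d=\dim_M B_\theta(F)\otimes\QQ$. By Proposition~\ref{prop:rank}, for each $i$ either $\Sha(B_\theta/F)[\fp_i^\infty]$ is infinite, or
$$\len_i\Sha(B_\theta/F)\equiv
\begin{cases}\rho_d&\text{if }i\leq r,\\ \rho_d+1&\text{if }i>r,\end{cases}\pmod2.$$
Whatever the parity of $\rho_d$, the right-hand side is odd for exactly $r$ values of $i$. For each of these, the $\fp_i$-primary part is infinite or has odd length, so it contains an element of order $p$. This proves (a).

If the whole $p$-primary part is finite, then its length is congruent to $r$ modulo $2$, and so it is odd. Together with Lemma~\ref{lem:other}, this proves (b).

\smallskip
\noindent\emph{Step 4: simplicity.}
Over $N$, the variety $A$ is the product of the conjugates ${}^\tau\!B_\chi$, where $\tau$ runs through the $K$-embeddings of $F$ into $N$. Fix a place of $N$ above $u$. Its inertia group has no non-zero invariants on $V_pB_\chi$. Since $u_K$ splits completely in $N$, the other conjugates correspond to the other places of $F$ above $u_K$. They therefore have good reduction at the chosen place.

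It follows that $\Hom_N({}^\tau\!B_\chi,B_\chi)=0$ unless $\tau$ is the inclusion. Hence
$$\End_K(A)=\Hom_F(A_F,B_\chi)=\End_F(B_\chi).$$
By Lemma~\ref{lem:A0}, the geometric endomorphism algebra of $B_\chi$ is $F_0\otimes\End_\ZZ(R)$. The group $G_F$ acts on it through conjugation by $\chi$. As $\chi$ is non-trivial, the invariants form the commutant of $\zeta$, which is the field $M$. So $A$ is simple over $K$.
\end{proof}

\section{Curves of genus $2$}

In this section we prove Theorem~\ref{thm:two}. Let $X$ be a curve of genus $2$ over a number field $F$, with Jacobian $J$. A place $v$ is \emph{deficient} if $X$ has no $F_v$-rational divisor of degree $1$. Poonen and Stoll \cite[Theorem~8 and Corollary~12]{PS} prove that if the number of deficient places is odd, then the quotient of $\Sha(J/F)[2^\infty]$ by its maximal divisible subgroup has order twice a square.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
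As in Step~1 above, we can adjoin square roots to $K$ to obtain a totally complex field $F$ with two places $w,w'$ of odd residue characteristic at which every element of $K^*$ is a square.

Choose $a\in F^*$ that is a non-square unit at $w$ and at $w'$. Let $T$ be the set of finite places that divide $2$ or at which $a$ is not a unit. By Lemma~\ref{lem:dir}, there is $b\in F^*$ that has odd valuation at $w$ and $w'$, is a square at $T$, and is a unit at all other finite places except for one place $\fr$, where it has valuation $1$.

The Hilbert symbol $(a,b)_v$ is $-1$ at $w$ and $w'$, and it is $1$ at all other $v\neq\fr$. Hence $(a,b)_\fr=1$, so $a$ is a square at $\fr$. At finite places outside $T\cup\{w,w',\fr\}$, both $a$ and $b$ are units and the residue characteristic is odd. We conclude that at every $v\neq w,w'$, at least one of $a$, $b$, $ab$ is a square.

Choose $c\in F^*$ that is a uniformiser at $w$ and a square at $w'$. For $d\in K^*$, consider the curve of genus $2$ given by
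$$X_d:\ y^2=dc\,(x^2-a)(x^2-b)(x^2-ab).$$
It has a rational Weierstrass point at every $v\neq w,w'$. At $w'$, its points at infinity are rational.

Now let $L/F_w$ be an extension of odd degree, with normalised valuation $\nu$. Then $a$ is a non-square unit of $L$, and $\nu(b)$ and $\nu(dc)$ are odd. For $x\in L$, the valuation $\nu(x^2-a)$ is even, and
$$\nu(x^2-b)=\min\{2\nu(x),\nu(b)\}=\nu(x^2-ab).$$
So the right-hand side of the equation has odd valuation. The points at infinity are not defined over $L$ either. Thus $X_d$ has no point of odd degree over $F_w$, and $w$ is its only deficient place.

Let $J$ be the Jacobian of $X_1$ and put $A=\Res_{F/K}J$. The Jacobian of $X_d$ is $J^d$, and $\Sha(A^d/K)\simeq\Sha(J^d/F)$. The statements about the prime $2$ follow from the theorem of Poonen and Stoll. For odd $q$ they follow from (D1) and (D2), because $J^d$ is principally polarised.
\end{proof}

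\section{Remarks}

\noindent\textbf{Dimension.}
For $K=\QQ$, one can take $F=\QQ(\sqrt{-1},\sqrt{21})$ in the proof of Theorem~\ref{thm:two}, with $w$ and $w'$ above $3$ and $7$. This gives a variety of dimension $8$. The variety of Theorem~\ref{thm:odd} has dimension $2r(p-1)[F:K]$ for odd $r$, which is large, and it is not geometrically simple.

\smallskip
\noindent\textbf{Elliptic curves.}
The method rests on the failure of $\#\Sha$ to be a square, so it cannot apply to elliptic curves. In particular, it does not decide whether infinitely many primes occur as orders of elements of Shafarevich-Tate groups of elliptic curves over $\QQ$. That question remains open; see \cite{FF}, where the analogue over function fields is treated.

\begin{thebibliography}{99}

\bibitem{BKLS} M.~Bhargava, Z.~Klagsbrun, R.~J. Lemke Oliver and A.~Shnidman, \emph{Elements of given order in Tate-Shafarevich groups of abelian varieties in quadratic twist families}, Algebra Number Theory \textbf{15} (2021), 627--655.

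\bibitem{DD1} T.~Dokchitser and V.~Dokchitser, \emph{On the Birch-Swinnerton-Dyer quotients modulo squares}, Ann. of Math. \textbf{172} (2010), 567--596.

\bibitem{DD2} T.~Dokchitser and V.~Dokchitser, \emph{Elliptic curves with all quadratic twists of positive rank}, Acta Arith. \textbf{137} (2009), 193--197.

\bibitem{Fla} M.~Flach, \emph{A generalisation of the Cassels-Tate pairing}, J. Reine Angew. Math. \textbf{412} (1990), 113--127.

\bibitem{FS} E.~V. Flynn and A.~Shnidman, \emph{Arbitrarily large $p$-torsion in Tate-Shafarevich groups}, preprint, 2022.

\bibitem{vdG} G.~van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem{Kon} A.~Konstantinou, \emph{A note on the order of the Tate-Shafarevich group modulo squares}, preprint, 2024.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. \textbf{166} (2007), 579--612.

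\bibitem{MRS} B.~Mazur, K.~Rubin and A.~Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra \textbf{314} (2007), 419--438.

\bibitem{Mil} J.~S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem{Mor} A.~Morgan, \emph{Quadratic twists of abelian varieties and disparity in Selmer ranks}, Algebra Number Theory \textbf{13} (2019), 839--899.

\bibitem{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{OS} K.~Ono and C.~Skinner, \emph{Fourier coefficients of half-integral weight modular forms modulo $\ell$}, Ann. of Math. \textbf{147} (1998), 453--470.

\bibitem{PS} B.~Poonen and M.~Stoll, \emph{The Cassels-Tate pairing on polarized abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

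\bibitem{Ser} J.-P. Serre, \emph{Lectures on the Mordell-Weil theorem}, third edition, Vieweg, 1997.

\bibitem{SW} A.~Shnidman and A.~Weiss, \emph{Elements of prime order in Tate-Shafarevich groups of abelian varieties over $\QQ$}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{Ste} W.~A. Stein, \emph{Shafarevich-Tate groups of nonsquare order}, in: Modular curves and abelian varieties, Progr. Math. \textbf{224}, Birkh\"auser, 2004, 277--289.

\bibitem{FF} \emph{Arbitrary finite subgroups of Tate-Shafarevich groups over function fields}, arXiv:2612.19829.

\end{thebibliography}
\end{document}
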